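\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mJ}{\mathcal{J}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\hvol}{\widehat{\mathrm{vol}}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\dv}{\mathrm{div}}

\title[Sasaki--Einstein links and GIT]{Sasaki--Einstein metrics on links are not determined by the weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

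\begin{abstract}
For any $k$ and $e$ we construct a $\mu$-constant family of isolated weighted homogeneous hypersurface singularities, parametrized by the small forms $g$ of degree $e$ in $k$ variables, such that the link is Sasaki--Einstein if and only if $g$ is GIT-semistable. The normalized volume drops exactly along the null cone. In every complex dimension $n\geq 4$, neither the existence of a Sasaki--Einstein metric nor the normalized volume is determined by the weights.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:1}

Links of isolated weighted homogeneous hypersurface singularities are a major source of Einstein manifolds, see \cite{BGK05, BG08}. The standard tests for a Sasaki--Einstein metric on such a link involve only the weights and the degree. This is the case for the existence criteria of \cite{JK01, BGK05}, for the Bishop and Lichnerowicz obstructions of \cite{GMSY07}, and for the answer for Brieskorn--Pham polynomials in \cite{LST22}. When all weights are equal, the expected K-stability of all smooth Fano hypersurfaces of degree at least three \cite[Problem 6]{XZ26} also says that the coefficients do not matter. It is therefore natural to ask whether the weights always decide the existence problem.

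There is a parallel question in singularity theory. The multiplicity is constant in $\mu$-constant families of isolated hypersurface singularities \cite{FP24}, and the minimal log discrepancy is governed by the contact structure of the link \cite{McL16}. One may ask whether the normalized volume $\hvol$ behaves in the same way.

We answer both questions negatively, and show that the dependence on the coefficients can be as complicated as the invariant theory of forms. Let us fix some terminology. We say that the link of an isolated singularity $0\in C$ is \emph{Sasaki--Einstein} if the germ $(C,0)$ is the vertex of a Ricci-flat K\"ahler cone. The Reeb field is not prescribed. We write $V_{k,e}$ for the space of forms of degree $e$ in $k$ variables. A form is \emph{semistable} if the closure of its $\SL_k$-orbit does not contain $0$.

\begin{theorem}\label{main thm}
For all positive integers $k$ and $e$ there are a ball $U\subset V_{k,e}$ centered at $0$, a number $V>0$, and polynomials $f_g$ in $k+6$ variables depending polynomially on $g$, with the following properties. All $f_g$ with $g\in U$ are weighted homogeneous for the same weights and degree, and have an isolated critical point. For $g\in U$ and $C_g:=\{f_g=0\}$, the following are equivalent:
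\begin{enumerate}
\item $g$ is semistable,
\item the link of $C_g$ is Sasaki--Einstein,
\item $\hvol(0,C_g)=V$.
\end{enumerate}
If $g$ is not semistable, then $\hvol(0,C_g)<V$.
\end{theorem}

The Milnor number depends only on the weights and the degree \cite{MO70}, so the family is $\mu$-constant. By Gray stability its links are all contactomorphic. The same method gives examples in low dimensions.

\begin{theorem}\label{low dim}
For every $n\geq 4$ there is a family $C_\tau\subset \bA^{n+1}$, $|\tau|\ll 1$, of isolated weighted homogeneous hypersurface singularities with fixed weights and degree, such that the link of $C_\tau$ is Sasaki--Einstein if and only if $\tau\neq 0$, and $\hvol(0,C_0)<\hvol(0,C_\tau)$ for $\tau\neq 0$. For $n=4$ one can take
$$C_\tau:\quad uv=x^{36}+y^{27}z+z^{46}+\tau x^6y^{23}.$$
\end{theorem}

For $n=2$ there is no such family, as the singularities in question are the Du Val ones. We do not settle the case $n=3$.

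The closest earlier work known to us is \cite{CFST26}, which constructs K-unstable quasi-smooth Fano weighted hypersurfaces of low index. Our results give stability and instability within one system of weights, and identify the locus where each occurs.

The singularities we use have the form $uv=F$. Their K-stability is that of affine space with a small multiple of $\{F=0\}$ as boundary. We choose the weights so that the problem is controlled by a pair $(\bP^{k-1},\epsilon\{g=0\})$ with $\epsilon$ small, for which K-semistability agrees with GIT-semistability by \cite{ADL24, Zho21}. The main difficulty is that the terms of $F$ may cancel along a valuation. The resulting error cannot be absorbed by simple interpolation, because one variable lies very close to the Lichnerowicz bound. We absorb it with Proposition \ref{key}, an inequality in which that variable may have a negative boundary coefficient. Its proof adapts the degeneration to initial ideals of \cite{dFEM04}.

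\section{Preliminaries}\label{sec:2}

We work over $\bC$. A divisorial valuation is a positive rational multiple of the order of vanishing along a prime divisor on some birational model.

\subsection{K-stability and GIT}

For a divisorial valuation $\nu$ over a log Fano pair $(X,\Delta)$, let $A_{X,\Delta}(\nu)$ be its log discrepancy and $S_{X,\Delta}(\nu)$ the expected vanishing order of $-K_X-\Delta$. We use the following results.

\begin{theorem}[\cite{Fuj19, Li17, Zhu21}]\label{valuative}
If $A_{X,\Delta}(\nu)<S_{X,\Delta}(\nu)$ for some divisorial valuation $\nu$, then $(X,\Delta)$ is not K-semistable. If a reductive group $G$ acts on $(X,\Delta)$ and $A_{X,\Delta}(\nu)>S_{X,\Delta}(\nu)$ for every $G$-invariant divisorial valuation $\nu$, then $(X,\Delta)$ is K-polystable.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.4]{ADL24}, \cite[Theorem 1.1]{Zho21}}]\label{git}
Let $k\geq 2$ and $e\geq 1$. There is $\epsilon_0>0$ such that $(\bP^{k-1},\epsilon\{g=0\})$ is a K-semistable log Fano pair for every semistable $g\in V_{k,e}$ and every rational $0<\epsilon<\epsilon_0$.
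\end{theorem}

To obtain this form from \cite{Zho21}, apply that result to $g^k$. For $k=1$ we adopt the convention that the pair is K-semistable log Fano whenever $g\neq 0$ and $0\leq \epsilon e<1$, and we put $\epsilon_0=1/e$.

\subsection{Homogeneous valuations}

Let $S=\bC[t_1,\dots,t_N]$ be graded by positive rational weights $a_i=\deg t_i$, and put $|a|=\sum a_i$. A valuation $w$ is \emph{homogeneous} if $w\geq 0$ on $S$ and the value of a polynomial is the least value of its homogeneous parts. We write $A(w)$ for the log discrepancy on $\bA^N$, and $\wt$ for the monomial valuation with weights $a_i$.

Let $M_J$ be the dimension of the space $S_{\leq J}$ of polynomials of degree at most $J$. For a homogeneous divisorial valuation $w$, choose a basis $\{\varphi_\alpha\}$ of $S_{\leq J}$ compatible with the filtration defined by $w$, and put
$$\sigma(w):=\lim_{J\to\infty}\frac{N+1}{JM_J}\sum_\alpha w(\varphi_\alpha).$$
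Up to normalization this is the usual expected vanishing order, and the limit exists (see \cite{BJ20}). The average exponent of $t_i$ among the monomials of $S_{\leq J}$ is
\begin{equation}\label{average}
(1+o(1))\frac{J}{(N+1)a_i}.
\end{equation}
Hence $\sigma(w)=\sum w(t_i)/a_i$ when $w$ is monomial.

\subsection{The singularities \texorpdfstring{$uv=F$}{uv=F}}

Assume $N\geq 3$ and $a_i<1/2$ for all $i$. Let $F\in S$ be homogeneous of degree $1$ with an isolated critical point. Give $u$ and $v$ the weight $1/2$, and set
$$R=S[u,v]/(uv-F),\qquad C=\operatorname{Spec}R,\qquad \lambda=\frac{|a|}{N+1}.$$
The quotient of $C\setminus\{0\}$ by the grading is an orbifold. Its associated pair $(X,\Delta)$ is log Fano, with $-K_X-\Delta\sim_\bQ\mO_X(|a|)$. So $0\in C$ is an isolated klt singularity of dimension $N+1$.

\begin{definition}
For a homogeneous divisorial valuation $w$ of $S$, we put
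$$\beta_F(w):=A(w)-\lambda\sigma(w)-\lambda w(F).$$
\end{definition}

Adding a multiple of the degree to $w$ does not change $\beta_F$, since $|a|-\lambda N-\lambda=0$. For a monomial valuation we have
\begin{equation}\label{monomial}
\beta_F(w)=\sum_i\Big(1-\frac{\lambda}{a_i}\Big)w(t_i)-\lambda w(F).
\end{equation}
By the invariance just noted, we may use \eqref{monomial} with rational weights of either sign.

\begin{lemma}\label{criterion}
Put $V=4|a|^{N+1}/\prod a_i$.
\begin{enumerate}
\item Suppose $\beta_F(w)>0$ for every homogeneous divisorial valuation $w$ that is not a multiple of $\wt$. Then the link of $C$ is Sasaki--Einstein and $\hvol(0,C)=V$.
\item Suppose $\beta_F(w)<0$ for a monomial valuation $w$ with rational weights in some homogeneous coordinates. Then the link of $C$ is not Sasaki--Einstein and $\hvol(0,C)<V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G=\bC^*\rtimes\bZ/2$ act on $C$ by $(u,v)\mapsto(cu,c^{-1}v)$ and $u\leftrightarrow v$. A $G$-invariant divisorial valuation $\nu$ over $X$ lifts to a $G$-invariant homogeneous valuation $\tilde\nu$ of $R$ whose center is not the vertex. Let $w$ be the restriction of $\tilde\nu$ to $S$. By invariance, $\tilde\nu$ respects the decomposition
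$$R=S\oplus\bigoplus_{j>0}(u^jS\oplus v^jS),$$
and $\tilde\nu(u)=\tilde\nu(v)=w(F)/2$. Thus $w$ is a homogeneous divisorial valuation, and it is not a multiple of $\wt$. Conversely, a valuation as in (2) arises in this way after adding a suitable multiple of the degree.

The canonical module of $C$ is generated by $dt_1\wedge\dots\wedge dt_N\wedge du/u$. It follows that $A_{X,\Delta}(\nu)=A_C(\tilde\nu)=A(w)$. Write $M_J\sim\kappa J^N$. The decomposition of $R$ gives
$$\dim R_{\leq J}\sim 4\kappa\int_0^J(J-s)^N\,ds=\frac{4\kappa J^{N+1}}{N+1},$$
so the sum of the degrees of a homogeneous basis of $R_{\leq J}$ is asymptotic to $4\kappa J^{N+2}/(N+2)$. The sum of the values of $\tilde\nu$ on a compatible basis is asymptotic to
$$4\kappa\int_0^J\Big(\frac{\sigma(w)(J-s)^{N+1}}{N+1}+s\,w(F)(J-s)^N\Big)ds=\frac{4\kappa J^{N+2}}{N+2}\cdot\frac{\sigma(w)+w(F)}{N+1}.$$
The ratio of these two sums tends to the expected vanishing order of $\mO_X(1)$. Therefore
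$$A_{X,\Delta}(\nu)-S_{X,\Delta}(\nu)=\beta_F(w).$$
By Theorem \ref{valuative}, $(X,\Delta)$ is K-polystable in case (1) and is not K-semistable in case (2).

The degree valuation of $R$ has normalized volume $V$. It minimizes the normalized volume if and only if $(X,\Delta)$ is K-semistable \cite{Li17, LX20}. This proves both assertions about $\hvol$. In case (1), the pair $(X,\Delta)$ has a K\"ahler--Einstein metric by \cite{LXZ22}. This is an orbifold metric \cite{LT19}, so it lifts to a Sasaki--Einstein metric on the link \cite{BG08}.

In case (2) we have to exclude every Reeb field. Let $T$ be the two-dimensional torus generated by the grading and $\bC^*\subset G$. A derivation $\partial$ of $R$ commuting with $T$ preserves $S$ and multiplies $u$ and $v$ by constants. After subtracting an element of $\operatorname{Lie}T$ we may assume $\partial u=\partial v=0$, so that $\partial F=0$. The partial derivatives of $F$ form a regular sequence. Hence $\partial$ is an $S$-linear combination of the fields $F_{t_i}\partial_{t_j}-F_{t_j}\partial_{t_i}$. These have degree $1-a_i-a_j>0$, so $\partial=0$. Thus $T$ is a maximal torus of automorphisms of the singularity.

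Maximal tori are conjugate \cite{HM89}, so the Reeb field of a Ricci-flat cone metric may be assumed to lie in $\operatorname{Lie}T$. It is the unique minimizer of the volume among normalized Reeb fields \cite{MSY08}, and so it is fixed by $u\leftrightarrow v$. It is therefore proportional to the grading. Then $(X,\Delta)$ is K-semistable \cite{CS18}, a contradiction.
\end{proof}

\section{Valuations on a weighted affine space}\label{sec:3}

In this section we write
$$S=\bC[x_1,\dots,x_k,y_1,\dots,y_r,z],\qquad N=k+r+1.$$
All the $x_i$ have weight $a$, the variable $y_i$ has weight $b_i$, and $z$ has weight $b$. We assume
\begin{equation}\label{order}
b<a\leq\min\{2b,b_1,\dots,b_r\}.
\end{equation}
In particular, $z$ spans the homogeneous polynomials of degree $b$.

Let $\bT=(\bC^*)^{r+2}$ scale the vector $x$, each $y_i$, and $z$. The character of a $\bT$-eigenfunction is the vector in $\bZ^{r+2}$ formed by its degree in $x$ and its exponents in $y_1,\dots,y_r,z$. We fix a nonzero form $g\in V_{k,e}$ in the variables $x$, and put $D=\{g=0\}\subset\bP^{k-1}$. For a homogeneous divisorial valuation $w$, we set
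\begin{gather*}
w_x=\min_i w(x_i),\qquad \bar w=(w_x,w(y_1),\dots,w(y_r),w(z)),\\
w^\circ(g)=w(g)-ew_x,\qquad E(w)=A(w)-kw_x-\sum_i w(y_i)-w(z).
\end{gather*}
Both $w^\circ(g)$ and $E(w)$ are nonnegative.

The point of the next inequality is that the coefficient of $w(z)$ may be negative.

\begin{proposition}\label{key}
Suppose that $(\bP^{k-1},\epsilon'D)$ is a K-semistable log Fano pair, where $\epsilon'\geq 0$ is rational. Put $\lambda'=a(1-\epsilon'e/k)$. Then every homogeneous divisorial valuation $w$ satisfies
$$A(w)\geq\lambda'\sigma(w)+\epsilon'w(g)+\sum_i\Big(1-\frac{\lambda'}{b_i}\Big)w(y_i)+\Big(1-\frac{\lambda'}{b}\Big)w(z).$$
\end{proposition}

\begin{proof}
Fix rational numbers $0<\rho<\rho'<1$, and let $J$ be a large integer. Choose a one-parameter subgroup of $\bT$ that separates the characters occurring in $S_{\leq J}$. Two filtrations of a finite-dimensional vector space have a common compatible basis. Applying this in each degree, we find a homogeneous basis $\{\varphi_\alpha\}$ of $S_{\leq J}$, compatible with $w$, whose initial forms for the one-parameter subgroup are again a basis. These initial forms are $\bT$-eigenfunctions. Put
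\begin{align*}
B={}&\frac{(N+1)\lambda'}{JM_J}\sum_\alpha\dv(\varphi_\alpha)+\epsilon'\dv(g)\\
&+\sum_i\Big(1-\frac{\lambda'}{b_i}\Big)\dv(y_i)+\Big(2-\frac{\lambda'}{b}\Big)\dv(z).
\end{align*}
This divisor is effective by \eqref{order}, as $0<\lambda'\leq a$. Let $B_0$ be the divisor obtained by replacing each $\varphi_\alpha$ with its initial form. By \eqref{average},
$$B_0=\Gamma+\epsilon'\dv(g)+\sum_i(1+o(1))\dv(y_i)+(2+o(1))\dv(z).$$
Here $\Gamma$ involves only the variables $x$. It is the cone over a divisor $\bar\Gamma$ on $\bP^{k-1}$ of degree
$$k\lambda'/a+o(1)=k-\epsilon'e+o(1).$$

We claim that $(\bA^k,\rho(\Gamma+\epsilon'\dv(g)))$ is klt for $J\gg0$. The boundary has degree less than $k$, which proves the claim for $k=1$. For $k\geq2$, after blowing up the origin it is enough to show that $(\bP^{k-1},\epsilon'D+\rho\bar\Gamma)$ is klt.

The initial forms with a given character are a monomial in $y,z$ times a basis of some $V_{k,j}$. Thus $\bar\Gamma$ is a positive combination of $j$-basis type divisors of $\mO(1)$, for various $j$. By K-semistability and the convergence $\delta_j\to\delta$ \cite{BJ20}, there is $j_0$ such that, for $j\geq j_0$, every such divisor $B'$ satisfies
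$$\rho'(k-\epsilon'e)\,\nu(B')\leq A_{\bP^{k-1},\epsilon'D}(\nu)$$
for all divisorial valuations $\nu$. The terms with $j<j_0$ have total degree $O(1/J)$, and the $\alpha$-invariant of $(\bP^{k-1},\epsilon'D)$ is positive. Hence
$$\rho\,\nu(\bar\Gamma)\leq(\rho/\rho'+o(1))\,A_{\bP^{k-1},\epsilon'D}(\nu)$$
uniformly in $\nu$, and the claim follows.

For $J\gg0$, the coefficient of $\dv(y_i)$ in $\rho B_0$ is less than $1$, and that of $\dv(z)$ is less than $2$. The claim and the product formula for multiplier ideals \cite[Section 9.5]{Laz04} give
$$z\in\mJ(\rho B_0).$$

Let $\mB$ be the divisor on $\bA^N\times\bA^1$ that degenerates $B$ to $B_0$ along the one-parameter subgroup, and let $s$ be the coordinate on $\bA^1$. By the restriction theorem \cite[Theorem 9.5.1]{Laz04}, some element of $\mJ(\rho\mB)$ restricts to $z$ at $s=0$. The ideal $\mJ(\rho\mB)$ is homogeneous for the grading of $S[s]$ with $\deg s=0$, so we may take this element of degree $b$. By \eqref{order} it equals $zQ(s)$ for a polynomial $Q$ with $Q(0)=1$.

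Over $s\neq0$ the one-parameter subgroup identifies $\mB$ with $B\times\bC^*$, and it only rescales $z$. It follows that $z\in\mJ(\rho B)$. In particular
$$A(w)+w(z)>\rho\,w(B).$$
Letting $J\to\infty$ and then $\rho\to1$ gives the inequality.
\end{proof}

Next we bound the cancellation among the terms of a polynomial.

\begin{lemma}\label{cancel}
Let $w$ be a homogeneous divisorial valuation.
\begin{enumerate}
\item If $F_0,\dots,F_h$ are $\bT$-eigenfunctions with distinct characters, then for every $j$,
$$w(F_0+\dots+F_h)\leq w(F_j)+hE(w).$$
\item For $M\geq1$ we have $w(x_1^M+\dots+x_k^M)\leq Mw_x+E(w)$.
\item If $E(w)=0$, then $w$ is the monomial valuation with weight $w_x$ on every $x_i$ and weights $w(y_i)$, $w(z)$ on the other variables.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t_1,\dots,t_k$ be general linear forms in $x$, so that $w(t_i)=w_x$ for $i\leq k$. Let $t_{k+1},\dots,t_N$ be the other variables. Then $E(w)$ is the log discrepancy of $w$ for the pair $(\bA^N,\sum\dv(t_i))$. The lc places of this pair are monomial, which proves (3).

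For a nonzero polynomial $\varphi$, the form $d\log\varphi\wedge\bigwedge_{j\neq i}d\log t_j$ has at most a simple pole along any divisor over $\bA^N$. This says that
\begin{equation}\label{derivative}
w(t_i\partial_{t_i}\varphi)\geq w(\varphi)-E(w).
\end{equation}
A general element $\partial$ of $\operatorname{Lie}\bT$ is a linear combination of the $t_i\partial_{t_i}$, and it has distinct eigenvalues on the $F_j$. So $F_j$ is obtained from $F_0+\dots+F_h$ by applying a polynomial of degree $h$ in $\partial$. Now (1) follows from \eqref{derivative}.

The partial derivatives of $\sum x_i^M$ span the same space as the $x_i^{M-1}$. Thus $w(\partial_{t_i}\sum x_j^M)=(M-1)w_x$ for some $i\leq k$, and \eqref{derivative} gives (2).
\end{proof}

As in Section \ref{sec:2}, let $\lambda$ be the sum of the $N$ weights divided by $N+1$. Put $\Lambda=1/\lambda$ and
$$P=\Big(k\big(\Lambda-\tfrac1a\big),\ \Lambda-\tfrac1{b_1},\ \dots,\ \Lambda-\tfrac1{b_r},\ \Lambda-\tfrac1b\Big)\in\bQ^{r+2}.$$
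The pairing of $P$ with $(a,b_1,\dots,b_r,b)$ is $(N+1)-N=1$.

\begin{proposition}\label{stable}
Let $F=F_0+\dots+F_h$, where the $F_j$ are nonzero $\bT$-eigenfunctions of degree $1$ with distinct characters $\chi_j$. Assume that each $F_j$ is a constant times a monomial in $y,z$ times either a power $g^{K_j}$ with $K_j\geq0$, or a Fermat form in $x$. In the latter case put $K_j=0$.

Suppose that $P=\sum\theta_j\chi_j$ with rational $\theta_j\geq0$, and that the $\chi_j$ with $\theta_j>0$ span $\bQ^{r+2}$. Put
$$\epsilon=\lambda\sum_j\theta_jK_j,\qquad \eta=1-\frac\lambda a-\frac{\epsilon e}{k}.$$
If $\eta>(h+1)\lambda$ and $(\bP^{k-1},\frac{\epsilon}{1-\eta}D)$ is a K-semistable log Fano pair, then $\beta_F(w)>0$ for every homogeneous divisorial valuation $w$ that is not a multiple of $\wt$.
\end{proposition}

\begin{proof}
Apply Proposition \ref{key} with $\epsilon'=\epsilon/(1-\eta)$, for which $\lambda'=\lambda/(1-\eta)$. Multiplying the resulting inequality by $1-\eta$ and rearranging, we get
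$$A(w)-\lambda\sigma(w)\geq\eta E(w)+\epsilon w^\circ(g)+\lambda\langle P,\bar w\rangle.$$
Pairing $P=\sum\theta_j\chi_j$ with the weights shows that $\sum\theta_j=1$. By Lemma \ref{cancel},
$$w(F)\leq\sum_j\theta_jw(F_j)+hE(w)\leq\langle P,\bar w\rangle+\frac\epsilon\lambda w^\circ(g)+(h+1)E(w).$$
Therefore $\beta_F(w)\geq(\eta-(h+1)\lambda)E(w)$, and we are done if $E(w)>0$.

If $E(w)=0$, then Lemma \ref{cancel}(3) and \eqref{monomial} give
$$\beta_F(w)=\lambda\Big(\sum_j\theta_j\langle\chi_j,\bar w\rangle-\min_j\langle\chi_j,\bar w\rangle\Big).$$
This is positive unless $\bar w$ takes the same value on all $\chi_j$ with $\theta_j>0$. Since these characters span, that happens only when $w$ is a multiple of $\wt$.
\end{proof}

\section{Proof of the main results}\label{sec:4}

Fix $k$ and $e$. We first record that the instability of forms is uniform.

\begin{lemma}\label{gap}
There is a rational number $\gamma>0$ with the following property. If $g\in V_{k,e}$ is not semistable, then there are linear coordinates and rational weights $\xi_1,\dots,\xi_k\geq0$ on them, with $\sum\xi_i=k$, such that every monomial of $g$ has weight at least $(1+\gamma)e$.
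\end{lemma}

\begin{proof}
The statement is vacuous for $g=0$. Otherwise the Hilbert--Mumford criterion gives coordinates and integer weights $\xi_i'$ with sum $0$ for which every monomial of $g$ has positive weight. Take $\xi_i=1+s\xi'_i$ with $s>0$ small and rational. The choice depends only on the set of monomials of $g$, and there are finitely many such sets.
\end{proof}

We now choose the weights. Let $\epsilon_0$ be as in Theorem \ref{git}. Fix a multiple $q$ of $3e$ with $q>\max\{4k+4,\,2k/\epsilon_0\}$, and put
$$\kappa=\frac{k}{q(1+\gamma/2)},\qquad\theta=\frac12-\kappa>0.$$
For a large integer $j$, set
\begin{gather*}
l=(q+1)(6j+1),\qquad M=q(6j+1),\qquad m=\tfrac23(l-1),\\
p=2(q+1)j,\qquad K=q(3j+1)/e.
\end{gather*}
These are integers, because $l\equiv1\pmod 3$ and $e$ divides $q$. With exponents $n_2,n_3$ to be chosen, we define
$$F_g=z^l+y_1^mz+y_1^p\,g(x)^K+(x_1^M+\dots+x_k^M)+y_2^{n_2}+y_3^{n_3},\qquad f_g=uv-F_g.$$
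Let $\chi_0,\dots,\chi_5$ be the characters of the six terms of $F_g$, in the order written. The polynomial $F_g$ has degree $1$ for the weights
$$a=\frac1M,\qquad b_1=\frac3{2l},\qquad b_2=\frac1{n_2},\qquad b_3=\frac1{n_3},\qquad b=\frac1l.$$
Here $N=k+4$, and
\begin{equation}\label{Lambda}
\frac{k+5}{\Lambda}=\frac1l\Big(k+\frac kq+\frac52\Big)+\frac1{n_2}+\frac1{n_3}.
\end{equation}
The characters $\chi_1,\dots,\chi_5$ form a basis of $\bQ^5$, so there is a unique expression $P=\sum_{i=1}^5\theta_i\chi_i$.

\begin{lemma}\label{weights}
One can choose $n_2$ and $n_3$ depending on $j$ so that \eqref{order} holds for $j\gg0$ and, as $j\to\infty$,
$$\Lambda-l=\theta_1\to\theta,\qquad\theta_2\to2\kappa,\qquad\theta_3\to\frac{\gamma\kappa}2,\qquad\theta_4,\theta_5\to\frac14-\frac k{2q}.$$
\end{lemma}

\begin{proof}
Put
$$s=\frac{k+5}{l+\theta}-\frac1l\Big(k+\frac kq+\frac52\Big)\sim\frac1l\Big(\frac52-\frac kq\Big),$$
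and let $n_0=\lceil2/s\rceil$. Then $0\leq s-2/n_0=O(l^{-2})$. Let $i\geq0$ be the least integer such that
$$\frac1{n_0-i}+\frac1{n_0+i}=\frac2{n_0}+\frac{2i^2}{n_0(n_0^2-i^2)}\geq s.$$
Then $i=O(l^{1/2})$, and the left side exceeds $s$ by $O(l^{-5/2})$. Take $n_2=n_0-i$ and $n_3=n_0+i$. By \eqref{Lambda} we get $\Lambda=l+\theta+O(l^{-1/2})$. Moreover
$$lb=1,\qquad la=1+\frac1q,\qquad lb_1=\frac32,\qquad lb_2,\ lb_3\to\frac54-\frac k{2q}.$$
Since $q>4k+4$, this gives \eqref{order}.

The $z$-coordinate of $P=\sum\theta_i\chi_i$ reads $\theta_1=\Lambda-l$. The other coordinates, multiplied by the corresponding weights, read
\begin{align*}
\theta_1\frac{l-1}{l}+\theta_2\frac{3j}{6j+1}&=\Lambda b_1-1\to\frac12,\\
\theta_2\frac{3j+1}{6j+1}+\theta_3&=k(\Lambda a-1)\to\frac kq,
\end{align*}
together with $\theta_4=\Lambda b_2-1$ and $\theta_5=\Lambda b_3-1$. The stated limits follow.
\end{proof}

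\begin{proof}[Proof of Theorem \ref{main thm}]
Choose $n_2,n_3$ as in Lemma \ref{weights}, and put $\theta_0=0$. The constants of Proposition \ref{stable} are $h=5$, $\epsilon=\lambda\theta_2K$ and $\eta$. The $x$-coordinate of $P=\sum\theta_i\chi_i$ gives
$$k\Big(1-\frac\lambda a\Big)=\lambda(\theta_2Ke+\theta_3M),$$
so $\eta=\lambda\theta_3M/k$. As $j\to\infty$ we have $\lambda\to0$, $\lambda M\to q/(q+1)$ and $Ke/M\to1/2$. Thus $\eta$ has a positive limit, and $\eta+\epsilon e/k=1-\lambda M\to1/(q+1)$. We may therefore fix $j$ so large that all weights of $S$ are less than $1/2$, \eqref{order} holds, $\theta_1,\dots,\theta_5$ are positive, and
\begin{equation}\label{three}
\eta>6\lambda,\qquad\frac\epsilon{1-\eta}<\frac{2k}q<\epsilon_0,\qquad\theta_3M<\gamma\theta_2Ke.
\end{equation}

For $g=0$, the polynomial $F_g$ is the sum of $z^l+y_1^mz$ and of pure powers of the other variables, so it has an isolated critical point. This is an open condition on polynomials with given weights and degree. Hence it holds for all $g$ in a ball $U$ centered at $0$. Let $V$ be as in Lemma \ref{criterion}, and let $g\in U$.

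Suppose that $g$ is semistable. By Theorem \ref{git} and the first two inequalities of \eqref{three}, Proposition \ref{stable} applies to $F_g$. By Lemma \ref{criterion}(1), the link of $C_g$ is Sasaki--Einstein and $\hvol(0,C_g)=V$.

Suppose that $g$ is not semistable. Take coordinates on the $x$-space and weights $\xi_i$ as in Lemma \ref{gap}. Extend them to a monomial valuation $w$ by
$$w(y_1)=-\frac{(1+\gamma)Ke}{p},\qquad w(z)=-m\,w(y_1),\qquad w(y_2)=w(y_3)=0.$$
Every term of $F_g$ has nonnegative value, so $w(F_g)\geq0$. Put $w'=(1,w(y_1),0,0,w(z))$. Since $\sum\xi_i=k$, formula \eqref{monomial} and the last inequality of \eqref{three} give
$$\beta_{F_g}(w)\leq\lambda\langle P,w'\rangle=\lambda\sum_{i=1}^5\theta_i\langle\chi_i,w'\rangle=\lambda(\theta_3M-\gamma\theta_2Ke)<0.$$
By Lemma \ref{criterion}(2), the link of $C_g$ is not Sasaki--Einstein and $\hvol(0,C_g)<V$.
\end{proof}

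\begin{proof}[Proof of Theorem \ref{low dim}]
For $n\geq6$, apply Theorem \ref{main thm} with $k=n-5$, $e=2$ and $g=\tau(x_1^2+\dots+x_k^2)$.

For $n=4$ and $n=5$ we take $C_\tau=\{uv=F\}$ with the polynomials $F$ below. They have an isolated critical point for $\tau=0$, hence for all small $\tau$. By Lemma \ref{criterion}, it suffices to check the hypotheses of Proposition \ref{stable} for $\tau\neq0$, and to find a monomial valuation with $\beta_F<0$ for $\tau=0$. We use Proposition \ref{stable} with $k=1$ and all $K_j=0$. Then $\epsilon=0$, and $\eta/\lambda$ is the $x$-coordinate $P_x$ of $P$.

For $n=4$, let
$$F=x^{36}+y^{27}z+z^{46}+\tau x^6y^{23}.$$
The weights of $x,y,z$ are $\frac1{36},\frac5{138},\frac1{46}$, and they satisfy \eqref{order}. We have $\Lambda=46+\frac{46}{71}$ and
$$(P_x,P_y,P_z)=\Big(10+\frac{46}{71},\ \frac{92}5+\frac{46}{71},\ \frac{46}{71}\Big).$$
Since $6P_y/23<P_x$, the vector $P$ is a positive combination of the characters of $x^{36}$, $x^6y^{23}$ and $z^{46}$. Also $P_x>4=h+1$. So Proposition \ref{stable} applies for $\tau\neq0$. For $\tau=0$, the weights $(0,-1,27)$ give $w(F)=0$ and $\beta_F(w)=\lambda(27P_z-P_y)<0$.

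For $n=5$, let
$$F=x^{33}+y_1^{26}z+y_2^{32}+z^{40}+\tau y_1^{20}y_2^8.$$
The weights of $x,y_1,y_2,z$ are $\frac1{33},\frac3{80},\frac1{32},\frac1{40}$, and they satisfy \eqref{order}. We have $\Lambda=40+\frac{40}{131}$ and
$$(P_x,P_{y_1},P_{y_2},P_z)=\Big(7+\frac{40}{131},\ \frac{40}3+\frac{40}{131},\ 8+\frac{40}{131},\ \frac{40}{131}\Big).$$
Since $8P_{y_1}/20<P_{y_2}$, the vector $P$ is a positive combination of the characters of $x^{33}$, $y_1^{20}y_2^8$, $y_2^{32}$ and $z^{40}$. Also $P_x>5=h+1$. So Proposition \ref{stable} applies for $\tau\neq0$. For $\tau=0$, the weights $(0,-1,0,26)$ give $w(F)=0$ and $\beta_F(w)=\lambda(26P_z-P_{y_1})<0$.
\end{proof}

\end{document}
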